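\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,bm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\mathbb G}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathrm H}
\newcommand{\PP}{\mathrm P}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\spec}{\mathrm{Spec}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\bG}{\mathbf\Gamma}

\begin{document}

\title{On Picard groups of normal models and their Herbrand functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
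\maketitle

\begin{abstract}
Let $X$ be a normal scheme, proper and flat over a complete discrete valuation ring $\OO_K$ with algebraically closed residue field of characteristic $p$, with $\HH^0(X,\OO_X)=\OO_K$. The thickenings of the special fibre filter $\Pic^\tau(X)$. We show that each step of the filtration maps onto the integral points of a smooth model of the Picard variety, and we compare these models with the congruence filtration by means of a Herbrand function. For curves of any genus we compute the exact defect in this comparison. It vanishes in genus one, which is a theorem of Bertapelle and Tong. We also show that their construction via the Picard functor gives Shafarevich's duality on the $p$-parts in equal characteristic.
\end{abstract}

\section*{Introduction}
This paper studies invertible sheaves on a model of a variety over a local field, in the presence of a multiple fibre. Throughout, $\OO_K$ is a complete discrete valuation ring with uniformizer $\pi$, valuation $v$, fraction field $K$ and algebraically closed residue field $k$ of characteristic $p>0$. We put $S=\spec(\OO_K)$ and $S_n=\spec(\OO_K/\pi^n)$, and write $s$ for the closed point.

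Let $X$ be a \emph{normal} scheme, proper and flat over $S$, with $\HH^0(X,\OO_X)=\OO_K$. Let $d$ be the largest integer such that $D:=\frac1dX_s$ is a Cartier divisor; if $X$ is regular, it is the gcd of the multiplicities of $X_s$. Put $\II=\OO_X(-D)$, and let $X_m$ be the subscheme defined by $\II^m$. Let $\PP=\Pic^\tau(X)$ be the group of invertible sheaves of degree $0$ on every curve of $X_s$, and set
\[
\PP^{[m]}:=\ker\bigl(\PP\to\Pic(X_m)\bigr)\qquad(m\geq0).
\]
Let $J_K$ be the largest smooth closed subgroup of $\Pic^\tau_{X_K/K}$ (\cite{CGP}, C.4.1); for a curve it is the jacobian. Restriction to $X_K$ gives a homomorphism
\[
q\colon\PP\longrightarrow J_K(K).
\]
By a \emph{smooth model} of a $K$-group we mean a smooth separated $S$-group scheme $M$ of finite type with that generic fibre. Its congruence subgroups are $M^{[n]}(S):=\ker(M(S)\to M(S_n))$.

Suppose for a moment that $X$ is the minimal regular model of a torsor under an elliptic curve, and let $J$ be the identity component of the N\'eron model of $J_K$. Building on unpublished work of Raynaud, Bertapelle and Tong proved that $q(\PP^{[m]})=J^{[n]}(S)$, where $m$ is the least integer for which $\HH^1(X_m,\OO_{X_m})$ has length $n$ (\cite{BT}, 3.4.3 and 3.4.4). Thus $q$ behaves like the norm on higher unit groups in Serre's local class field theory \cite{SerreCFT}. Their proof uses the shape of the dualizing sheaf in genus one, and the fact that the origin of $J_K$ is a divisor. For curves of higher genus, Liu, Lorenzini and Raynaud studied the map induced by $q$ on Lie algebras (\cite{LLR}, 3.1). We know of no description of the images of the $\PP^{[m]}$ beyond genus one when $X$ is not cohomologically flat, that is, when $\HH^0(X_s,\OO_{X_s})\neq k$.

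Our first result gives such a description in every dimension. Write $h^i$ for the length of $\HH^i$ over $\OO_K$, and define
\[
\psi(n):=\max\{m\geq0 : h^0(X_m,\OO_{X_m})\leq n\}.
\]

\begin{theoremA}[See \ref{prop.base}, \ref{thm.incl}, \ref{thm.models} and \ref{thm.curves}]\leavevmode
\begin{itemize}
\item[(i)] For every $m\geq0$ there is a unique smooth model $J_m$ of $J_K$ such that $q(\PP^{[m]})=J_m(S)$. The model $J_{m+1}$ is the dilatation of $J_m$ along a smooth subgroup of its special fibre. If $X$ is regular, $J:=J_0$ is an open subgroup of the N\'eron model of $J_K$.
\item[(ii)] For every $n\geq1$ we have $J^{[n]}(S)\subseteq q(\PP^{[\psi(n)]})$.
\item[(iii)] If $X_K$ is a curve of arithmetic genus $g$, then $q(\PP^{[\psi(n)]})/J^{[n]}(S)$ is a connected quasi-algebraic group of dimension
\[
(g-1)\Bigl(n-\frac{\psi(n)}d\Bigr).
\]
It is trivial if and only if $g=1$ or $X$ is cohomologically flat.
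\end{itemize}
\end{theoremA}

The case $g=1$ gives the theorem of \cite{BT}, now for all normal models and without smoothness of $X_K$ (Corollary~\ref{cor.genus1}). In general the models $J_m$ cannot be replaced by congruence subgroups, however one renumbers them. Indeed, in \S\ref{sec.ex} we construct regular models of curves, and of torsors under abelian varieties of any dimension $\geq2$, for which no $J^{[n]}(S)$ with $n\geq2$ is the image of a $\PP^{[m]}$. In these examples (ii) fails for every $n$ if $\psi(n)$ is replaced by $\psi(n)+1$, so (ii) is sharp. For particular $X$ a larger index may be admissible (Remark~\ref{rem.larger}), and we do not determine the largest one for every $X$.

Our second aim concerns duality. Let $A_K$ be an abelian variety with dual $A'_K$. Bold letters denote pro-algebraic groups in the sense of \cite{SerrePro}. Shafarevich's duality is an isomorphism
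\[
\Sh\colon\HH^1(K,A_K)\stackrel{\sim}{\longrightarrow}\mathrm{Hom}\bigl(\pi_1(\bm{A'_K(K)}),\Q/\Z\bigr),
\]
whose $p$-part is due to B\'egueri \cite{Beg}, Bester \cite{Bes} and Bertapelle \cite{Ber}. We use the form given by Suzuki \cite{Su}, who compares it with the earlier constructions in \S5 of that paper. In \cite{Ber2} and \cite{BT}, \S4.4, a homomorphism $\Xi'$ between the same groups is defined using the Picard functor. It is identified there with the duality when $\mathrm{char}\,K=0$, and on the prime-to-$p$ parts in general. In the remaining case even its bijectivity was left open (\cite{BT}, \S4.5 and 5.3.4).

\begin{theoremB}[See \ref{thm.sha}, \ref{thm.alb} and \ref{cor.sha}]
In every characteristic $\Xi'=\Sh$, up to a universal sign. If $X_K$ is smooth, the character of $\pi_1(\bm{J(S)})$ defined by the isogeny $\bm q\colon\bm\PP\to\bm{J(S)}$ is the restriction of $\Xi'([W])$, where $W$ is the Albanese torsor of $X_K$. In particular, for elliptic curves, the maps $\Phi_n$ of \cite{BT} are isomorphisms for all $n$.
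\end{theoremB}

Several ideas come from earlier work. The construction of $J$ as a quotient of the rigidified Picard functor is Raynaud's \cite{Ray}. The d\'evissage along the $X_m$ is also his, in genus one (see \cite{BT}, \S2, and \cite{KU}). The idea of following a coherent sheaf on the rigidified Picard scheme through successive dilatations is from \cite{BT}, \S3.4. We replace the use of the dualizing sheaf by a length formula valid in all dimensions (\S\ref{sec.herb}), and the intersection theory of \cite{BT}, \S3.2, by an inclusion of Fitting ideals (\S\ref{sec.fil}). Theorem~B, proved in \S\ref{sec.sha}, rests on Suzuki's duality theorem.

\section{Smooth models and the Picard functor}
All group schemes are commutative. Note that $X$ is integral and $X_s$ is connected. Since $\mathrm{Br}(K)=0$, every point of $J_K(K)$ comes from an invertible sheaf on $X_K$. We may and do assume $\dim X_K\geq1$.

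\subsection{Smooth models}\label{sec.models}
Let $M$ be a smooth model. Every $k$-point of $M$ lifts to a section. If $C\subseteq M_s$ is a reduced closed subgroup, the dilatation $M'$ of $M$ along $C$ is a smooth model, and $M'(S)$ consists of the sections of $M$ that reduce into $C$ (\cite{BLR}, \S3.2). A morphism $Z\to M$, with $Z$ smooth over $S$, factors through $M'$ as soon as it maps $Z(S)$ into $M'(S)$. The perfect Greenberg realization makes $M(S)$ a pro-algebraic group $\bm{M(S)}$ (see \cite{BT}, \S1.2), in which $M^{[n]}(S)$ has codimension $n\dim M_K$.

\begin{lemma}\label{lem.models}
\begin{itemize}
\item[(i)] Let $u\colon M\to M'$ be a homomorphism of smooth models such that $u_K$ is surjective and $M'(S)/u(M(S))$ is finitely generated. Then $u$ is flat. If $u_K$ is an isomorphism, $u$ is an open immersion.
\item[(ii)] A smooth model $M$ of $M_K$ is determined by the subgroup $M(S)$ of $M_K(K)$.
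\end{itemize}
\end{lemma}
\begin{proof}
(i) The points of the identity component of $\mathrm{coker}(u_s)$ form a finitely generated group that is divisible by every prime other than $p$. This group is therefore finite, so $u_s$ has open image. Hence $u_s$ and $u_K$ are flat, and so is $u$. If $u_K$ is an isomorphism, then $\ker(u)$ is flat, separated and generically trivial, hence trivial. Thus $u$ is a flat monomorphism of finite type.

(ii) Suppose $M(S)=M'(S)$. Let $M''$ be the group smoothening (\cite{BLR}, 7.1/5) of the closure of the generic diagonal in $M\times_SM'$. Both projections are bijective on sections. By (i) they are surjective open immersions.
\end{proof}

\subsection{Numerically trivial sheaves}
For curves of canonical type the next lemma is due to Mumford (\cite{Mu}, p.~332). See \cite{Ray}, \S6, for related results on normal models.

\begin{lemma}\label{lem.section}
Let $\LL\in\PP$. A non-zero section of $\LL|_D$ vanishes nowhere. In particular $\HH^0(D,\OO_D)=k$.
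\end{lemma}
\begin{proof}
Write $X_s=\sum n_iC_i$ as a Weil divisor. Lift the given section to sections $f_\alpha$ of $\LL$ on affine open subsets covering $X_s$. The number
\[
a_i:=\min\{\mathrm{ord}_{C_i}(f_\alpha)/n_i,\ 1/d\}
\]
is the same for all open subsets meeting $C_i$. As $X$ is normal and the section is non-zero, $a:=\min a_i<1/d$.

Choose $N\geq1$ with $Na\in\Z$. By normality the $\pi^{-Na}f_\alpha^N$ are regular sections of $\LL^N$. Since
\[
\mathrm{ord}_{C_i}(f_\alpha^N-f_\beta^N)\geq n_i\bigl((N-1)a+1/d\bigr)>n_iNa,
\]
they glue to a non-zero section of $\LL^N$ on $X_{s,\mathrm{red}}$. On an integral proper variety, a section of a numerically trivial sheaf vanishes everywhere or nowhere. As $X_s$ is connected, our section vanishes nowhere. Hence $\mathrm{div}(f_\alpha)=aX_s$ near $X_s$, and $aX_s$ is Cartier. The rational numbers with this property form the group $\frac1d\Z$. So $a=0$, and the $f_\alpha$ generate $\LL$ along $X_s$.
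\end{proof}

\begin{corollary}\label{cor.kernel}
The kernel $\Gamma$ of $q$ is cyclic of order $d$, generated by $\II$.
\end{corollary}
\begin{proof}
Let $\sigma$ be a trivialization of $\LL\in\PP$ on $X_K$, and let $j\in\Z$ be maximal with $\sigma\in\HH^0(X,\LL\otimes\II^j)$. By the lemma, $\sigma$ generates $\LL\otimes\II^j$ along $X_s$, hence everywhere. Finally, $\II^j$ is trivial exactly when it is generated by an element of $K^*$, that is, when $d\mid j$.
\end{proof}

\subsection{The rigidified Picard functor}\label{sec.rig}
Fix a rigidificator $Y\subset X$; it is finite and flat over $S$. The functor $(\Pic_{X/S},Y)$ of invertible sheaves with a trivialization along $Y$ is an algebraic space locally of finite type over $S$. It maps onto $\Pic_{X/S}$, and the kernel is the image of the smooth group $V_Y^*$, the Weil restriction of $\G_m$ from $Y$ to $S$ (\cite{Ray}, 2.2.3, 2.3.1, 2.4.1). The subfunctor $\Pic^\tau_{X/S}$ of fibrewise numerically trivial sheaves is open and has fibres of finite type (\cite{SGA6}, XIII, 4.6 and 4.7). Hence its inverse image $\mathcal G$ in $(\Pic_{X/S},Y)$ is of finite type over $S$.

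\begin{lemma}
The group $\mathcal G$ is a separated scheme.
\end{lemma}
\begin{proof}
The schematic closure $E$ of the generic unit section is \'etale over $S$ (\cite{Ray}, 3.3.5), so each point of $E_s$ lies on a section of $E$. By Corollary~\ref{cor.kernel}, such a section is a sheaf $\OO_X(jD)$ trivialized along $Y$ by the rational section $1$. As $Y$ meets $D$, this forces $j=0$. Thus the unit section is closed. A separated group space of finite type over $S$ is a scheme (\cite{An}, 4.B).
\end{proof}

Let $G_K\subseteq\mathcal G_K$ be the inverse image of $J_K$. It is an extension of $J_K$ by $T_K:=V^*_{Y_K}/\G_m$, so it is smooth, and it contains all $K$-points of $\mathcal G_K$. Let $G$ be the group smoothening of its closure in $\mathcal G$. Let $\mathfrak L$ be the universal sheaf on $X\times_SG$, and $\LL_\varepsilon$ its pull-back along $\varepsilon\in G(S)$. Then $\varepsilon\mapsto\LL_\varepsilon$ maps $G(S)=\mathcal G(S)$ onto $\PP$.

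Let $H$ be the schematic closure of $T_K$ in $G$. The quotient $J:=G/H$ is representable (\cite{An}, 4.C) and is a smooth model of $J_K$. The projection $\theta\colon G\to J$ is faithfully flat, and $\theta(\varepsilon)=q(\LL_\varepsilon)$. As $H$ need not be smooth, surjectivity on sections requires an argument. For regular $X$, compare \cite{Ray}, \S8.

\begin{proposition}\label{prop.base}
We have $q(\PP)=J(S)$. If $X$ is regular, then $J_K$ has a N\'eron model (locally of finite type), and $J$ is an open subgroup of it.
\end{proposition}
\begin{proof}
Let $x\in J(S)$, and let $\mathcal M$ be the corresponding sheaf on $X_K$. By faithful flatness, $x$ lifts to $G(\OO_{K'})$ for some finite extension $K'/K$. So $\mathcal M\otimes K'$ extends to an invertible sheaf $\LL'$ on $X\otimes\OO_{K'}$ that is numerically trivial on $X_s$. Let $\mathcal E$ be the direct image of $\LL'$ on $X$. It is locally free, $\mathcal E|_{X_K}$ is a sum of copies of $\mathcal M$, and $\mathcal E|_{X_s}$ is a successive extension of copies of $\LL'|_{X_s}$. The last property shows that $\OO(1)$ has degree $\geq0$ on every curve of $\mathbb P(\mathcal E)_s$.

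Choose a surjection $\mathcal E|_{X_K}\to\mathcal M$. Let $X'\subseteq\mathbb P(\mathcal E)$ be the closure of the resulting section over $X_K$, and put $\mathcal N=\OO(1)|_{X'}$. We claim that $\mathcal N$ is numerically trivial on $X'_s$. By Chow's lemma, it suffices to check this on an integral projective $S$-scheme $X''$ mapping birationally onto $X'$. Let $\mathcal A$ be ample on $X''$, and put $r=\dim X_K$. Then
\[
(\mathcal N\cdot\mathcal A^{r-1}\cdot X''_s)=(\mathcal M\cdot\mathcal A^{r-1}\cdot X''_K)=0.
\]
Each component $F$ of $X''_s$ contributes a non-negative number, so $(\mathcal N\cdot\mathcal A^{r-1}\cdot F)=0$. Any integral curve in $F$ is a component of a proper intersection in $F$ of $r-1$ divisors of sections of powers of $\mathcal A$. Therefore $\mathcal N$ has degree $0$ on it, which proves the claim.

As $\mathcal N$ is ample on the fibres of $X'\to X$, this morphism is finite. It is birational and $X$ is normal, so $X'=X$. Thus $\mathcal N\in\PP$ and $q(\mathcal N)=x$.

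Suppose that $X$ is regular. Then $\Pic(X)\to\Pic(X_K)$ is surjective, and $\Pic(X)/\PP$ is finitely generated (\cite{SGA6}, XIII, 5.1). Hence $J_K(K)/J(S)$ is finitely generated. A quotient of $K$ by a bounded subgroup is never finitely generated, so $J_K$ contains no $\G_a$. It therefore has a N\'eron model (\cite{BLR}, 10.2/2). Lemma~\ref{lem.models}(i) applies to the map from $J$ to the open subgroup of finite type formed by the components that it meets.
\end{proof}

By Lemma~\ref{lem.models}(ii), $J$ does not depend on $Y$. Let $\bm\PP$ be the cokernel of $\bm{V_Y^*(S)}\to\bm{G(S)}$; its group of points is $\PP$. It does not depend on $Y$ either: two rigidificators lie in a third, and a bijective morphism of pro-algebraic groups is an isomorphism. We obtain an exact sequence
\begin{equation}\label{eq.isog}
0\longrightarrow\Gamma\longrightarrow\bm\PP\stackrel{\bm q}{\longrightarrow}\bm{J(S)}\longrightarrow0.
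\end{equation}

\section{Herbrand functions}\label{sec.herb}

\subsection{A length formula}
For $\LL\in\PP$ put
\[
\lambda_m(\LL):=h^0(X_m,\LL\otimes\II^{-m}|_{X_m}),\qquad
\lambda(\LL):=h^0(X,\LL\otimes_{\OO_K}K/\OO_K)\leq\infty.
\]

\begin{proposition}\label{prop.length}
We have
\begin{align*}
\lambda_m(\LL)&=\#\{1\leq i\leq m:\LL\otimes\II^{-i}\in\PP^{[i]}\},\\
\lambda(\LL)&=\#\{i\geq1:\LL\otimes\II^{-i}\in\PP^{[i]}\}.
\end{align*}
\end{proposition}
\begin{proof}
Tensor the exact sequence
\[
0\longrightarrow\II^{1-m}/\OO_X\longrightarrow\II^{-m}/\OO_X\longrightarrow\II^{-m}|_D\longrightarrow0
\]
with $\LL$. It shows that $\lambda_m(\LL)-\lambda_{m-1}(\LL)$ is the length of the image of
\[
\HH^0(X_m,\LL\otimes\II^{-m}|_{X_m})\longrightarrow\HH^0(D,\LL\otimes\II^{-m}|_D).
\]
By Lemma~\ref{lem.section}, a section with non-zero image trivializes $\LL\otimes\II^{-m}$ on $X_m$. Conversely, if this sheaf is trivial on $X_m$, the image is $\HH^0(D,\OO_D)=k$. This proves the first formula. The second follows because $\OO_X\otimes K/\OO_K$ is the union of the $\II^{-m}/\OO_X$.
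\end{proof}

\subsection{The functions $\varphi$ and $\psi$}
Put $\Gamma_i=\Gamma\cap\PP^{[i]}$ and $\delta_i=(\Gamma:\Gamma_i)$. Thus $\delta_i$ is the order of $\II|_{X_i}$, and it divides $d$. Taking $\LL=\II^m$ in Proposition~\ref{prop.length} gives
\begin{equation}\label{eq.h0}
h^0(X_m,\OO_{X_m})=\#\{1\leq i\leq m:\ \delta_i\mid m-i\}.
\end{equation}
This number lies between $m/d$ and $m$. So $\psi$ is well defined, it depends only on the filtered group $\Gamma$, and $n\leq\psi(n)\leq nd$.

\begin{lemma}\label{lem.psi}
Let $n\geq1$. Then $h^0(X_{\psi(n)},\OO_{X_{\psi(n)}})=n$. Moreover, $\psi(n)=nd$ if and only if $X$ is cohomologically flat.
\end{lemma}
\begin{proof}
Put $m=\psi(n)$, and let $m'>m$ be minimal with $\delta_{m'}\mid m-m'$; such an $m'\leq m+d$ exists. Since $\II^{m-m'}$ is trivial on $X_{m'}$,
\[
h^0(X_{m'},\OO_{X_{m'}})=\lambda_{m'}(\II^m)=\lambda_m(\II^m)+1=h^0(X_m,\OO_{X_m})+1.
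\]
By the definition of $\psi$, the left side is $>n$ and the right side is $\leq n+1$. This proves the first assertion.

Next, $X_{nd}=X\times_SS_n$. So $h^0(X_{nd},\OO_{X_{nd}})-n$ is the length of the $\pi^n$-torsion of $\HH^1(X,\OO_X)$. Its vanishing is independent of $n\geq1$, and for $n=1$ it is cohomological flatness.
\end{proof}

We also need the function attached to the filtered group $\Gamma$ by Herbrand's classical formula,
\[
\varphi(m):=\sum_{i=1}^m\frac1{(\Gamma:\Gamma_i)},\qquad\varphi(\infty):=\infty.
\]
It is strictly increasing, with values in $\frac1d\Z$ at integers. From now on we write
\[
U_m:=q(\PP^{[m]}),\qquad\mu(x):=\sup\{m:x\in U_m\}\quad\text{for }x\in J(S).
\]

\begin{corollary}\label{cor.sum}
For $x\in J(S)$ we have $\sum_{\LL\in q^{-1}(x)}\lambda(\LL)=d\,\varphi(\mu(x))$.
\end{corollary}
\begin{proof}
For a given $i$, the number of $\LL\in q^{-1}(x)$ with $\LL\otimes\II^{-i}\in\PP^{[i]}$ is $\#\Gamma_i=d/\delta_i$ if $i\leq\mu(x)$, and is $0$ otherwise. Now sum over $i$ and use Proposition~\ref{prop.length}.
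\end{proof}

\section{Comparison of the filtrations}\label{sec.fil}

\subsection{Fitting ideals and congruence subgroups}
Let $0\leq j<d$. By \cite{EGA3}, 7.7.6 and 7.7.9, there is a coherent sheaf $\mathcal Q_j$ on $G$, compatible with base change, such that
\[
\mathcal Hom(\mathcal Q_j,\mathcal F)=\mathrm{pr}_{G*}(\mathfrak L\otimes\II^j\otimes_{\OO_G}\mathcal F)
\]
for all quasi-coherent $\mathcal F$. Let $\mathfrak a_j\subseteq\OO_G$ be its $0$-th Fitting ideal. For $\varepsilon\in G(S)$, the module $\varepsilon^*\mathcal Q_j$ has the same length as $\mathrm{Hom}(\varepsilon^*\mathcal Q_j,K/\OO_K)$. Writing $\varepsilon^*\mathfrak a_j$ for the inverse image ideal in $\OO_K$, we get
\begin{equation}\label{eq.fitt}
v(\varepsilon^*\mathfrak a_j)=\lambda(\LL_\varepsilon\otimes\II^j).
\end{equation}
Over a point of $T_K$ the sheaf $\mathfrak L\otimes\II^j$ is trivial, so this point lies in the support of $\mathcal Q_j$. As $T_K$ is reduced,
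\begin{equation}\label{eq.vanish}
\mathfrak a_j|_{G_K}\ \text{ is contained in the ideal of }T_K.
\end{equation}

\begin{theorem}\label{thm.incl}
For every $n\geq1$ we have $J^{[n]}(S)\subseteq q(\PP^{[\psi(n)]})$.
\end{theorem}
\begin{proof}
Let $x\in J^{[n]}(S)$. Any $\LL\in q^{-1}(x)$ has the form $\LL_\varepsilon$, and then $\varepsilon|_{S_n}$ factors through $H$. By \eqref{eq.vanish}, $\mathfrak a_0$ is contained in the ideal of $H$. So \eqref{eq.fitt} gives $\lambda(\LL)\geq n$ for all $\LL\in q^{-1}(x)$.

Put $m=\psi(n)$ and suppose $\mu(x)<m$. Choose $\LL_0\in\PP^{[\mu(x)]}$ above $x$, and put $\LL=\LL_0\otimes\II^m$. By Proposition~\ref{prop.length} and \eqref{eq.h0},
\[
\lambda(\LL)=\#\{1\leq i\leq\mu(x):\delta_i\mid m-i\}\leq h^0(X_m,\OO_{X_m})-1<n,
\]
because the index $i=m$ is not counted. This is a contradiction.
\end{proof}

\subsection{The models $J_m$}

\begin{theorem}\label{thm.models}
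For every $m\geq0$ there is a unique smooth model $J_m$ of $J_K$ with $J_m(S)=q(\PP^{[m]})$. The model $J_{m+1}$ is the dilatation of $J_m$ along a smooth closed subgroup of its special fibre. Moreover,
\begin{equation}\label{eq.phi}
J_m^{[n]}(S)\subseteq J_{m'}(S)\qquad\text{whenever}\quad\varphi(m')\leq\varphi(m)+n.
\end{equation}
\end{theorem}
\begin{proof}
Uniqueness is Lemma~\ref{lem.models}(ii). We construct inductively smooth models $G_m$ of $G_K$ and $J_m$ of $J_K$ such that
\[
J_m(S)=U_m,\qquad G_m(S)=\{\varepsilon\in G(S):\theta(\varepsilon)\in U_m\},
\]
together with homomorphisms $G_m\to G$ and $\theta_m\colon G_m\to J_m$ extending the identity and $\theta_K$. By Proposition~\ref{prop.base} we may start with $G_0=G$ and $J_0=J$.

Suppose that the $m$-th stage is constructed. The map $\theta_m$ is surjective on sections, because $\theta$ is. So it is flat by Lemma~\ref{lem.models}(i). Let $\mathfrak h$ be the ideal of its kernel. The infinitesimal neighbourhoods of the unit section of $J_m$ are flat over $S$, hence so is $\OO_{G_m}/\mathfrak h^d$.

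Put $\mathfrak a=\mathfrak a_0\cdots\mathfrak a_{d-1}\OO_{G_m}$ and $c=d\varphi(m)\in\Z$. By \eqref{eq.fitt} and Corollary~\ref{cor.sum},
\[
v(\varepsilon^*\mathfrak a)=d\,\varphi(\mu(\theta(\varepsilon)))\geq c\qquad\text{for all }\varepsilon\in G_m(S).
\]
The special fibre of $G_m$ is reduced and its $k$-points lift to sections. So an ideal that has positive valuation along every section is divisible by $\pi$. Applying this $c$ times, we find an ideal $\mathfrak b\subseteq\OO_{G_m}$ with $\mathfrak a=\pi^c\mathfrak b$. By \eqref{eq.vanish} we have $\mathfrak b\subseteq\mathfrak h^d$ on the generic fibre, hence everywhere by flatness of $\OO_{G_m}/\mathfrak h^d$. Therefore, for $\varepsilon\in G_m(S)$ and $x=\theta(\varepsilon)$,
\begin{equation}\label{eq.key}
\varphi(\mu(x))-\varphi(m)=\tfrac1d\,v(\varepsilon^*\mathfrak b)\geq v(\varepsilon^*\mathfrak h)=\sup\{n:x\in J_m^{[n]}(S)\}.
\end{equation}

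The first equality in \eqref{eq.key} shows that $x\in U_{m+1}$ if and only if $\varepsilon(s)$ lies in the closed set $C:=V(\mathfrak b)\cap G_{m,s}$. Thus $C(k)$ is the reduction of a subgroup of $G_m(S)$, and $C$, with its reduced structure, is a closed subgroup. Its image $C':=\theta_m(C)$ is a reduced closed subgroup of $J_{m,s}$, and $C'(k)$ is the reduction of $U_{m+1}$. The inequality in \eqref{eq.key} shows that $U_{m+1}\supseteq J_m^{[1]}(S)$. So $U_{m+1}$ is the full inverse image of $C'(k)$ in $J_m(S)$.

Let $G_{m+1}$ and $J_{m+1}$ be the dilatations along $C$ and $C'$. They have the required sections, and $\theta_m$ induces $\theta_{m+1}$ by \S\ref{sec.models}. This completes the induction. Finally, \eqref{eq.phi} follows from \eqref{eq.key}.
\end{proof}

\subsection{Curves}\label{sec.curves}
In this subsection $X_K$ is a curve and $g=\dim_K\HH^1(X_K,\OO_{X_K})$. Then $\mathcal G$ is smooth with connected fibres (\cite{Ray}, 2.3.2; \cite{BLR}, \S9.2). So $G=\mathcal G$, and $J$ has connected fibres of dimension $g$. If $X$ is regular, $J$ is the identity component of the N\'eron model.

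By Lipman \cite{Li} (see \cite{BT}, 1.2.1 and 1.2.2), the Greenberg realization of $\Pic^0_{X_m/S}$ is a smooth connected $k$-group of dimension $h^1(X_m,\OO_{X_m})$, with group of points $\Pic^0(X_m)$. The transition maps are surjective with connected kernels. The limit of these groups has $\PP$ as its group of points. The universal sheaf defines a morphism from $\bm{G(S)}$ to this limit, which identifies the limit with $\bm\PP$. Hence $\bm{\PP^{[m]}}$ is a connected subgroup of $\bm\PP$ of codimension $h^1(X_m,\OO_{X_m})$.

Since $\II|_D$ has degree $0$ on each component, $\chi(\OO_{X_m})=m\chi(\OO_D)$. For $m=d$ this equals $1-g$. As $\bm q$ is an isogeny, we conclude that $U_m$ is a \emph{connected} subgroup of $\bm{J(S)}$, with
\begin{equation}\label{eq.codim}
\mathrm{codim}\,U_m=h^1(X_m,\OO_{X_m})=h^0(X_m,\OO_{X_m})+\frac{m(g-1)}d.
\end{equation}

\begin{theorem}\label{thm.curves}
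For every $n\geq1$ we have
\[
q(\PP^{[nd]})\subseteq J^{[n]}(S)\subseteq q(\PP^{[\psi(n)]}).
\]
The quotient $q(\PP^{[\psi(n)]})/J^{[n]}(S)$ is connected of dimension $(g-1)(n-\psi(n)/d)$. It is trivial if and only if $g=1$ or $X$ is cohomologically flat.
\end{theorem}
\begin{proof}
Let $\LL\in\PP^{[nd]}$. Restrict a trivialization of $\LL$ on $X\times_SS_n$ to $Y\times_SS_n$, and lift it to $Y$. This gives $\varepsilon\in G^{[n]}(S)$ with $\LL_\varepsilon=\LL$, whence the first inclusion. The second is Theorem~\ref{thm.incl}. By \eqref{eq.codim} and Lemma~\ref{lem.psi}, the quotient has dimension
\[
ng-\Bigl(n+\frac{\psi(n)(g-1)}d\Bigr)=(g-1)\Bigl(n-\frac{\psi(n)}d\Bigr).
\]
Being connected, it is trivial exactly when this number is zero. The last assertion now follows from Lemma~\ref{lem.psi}.
\end{proof}

\begin{corollary}\label{cor.genus1}
Suppose $g=1$. For every $m\geq1$ we have $q(\PP^{[m]})=J^{[n]}(S)$, where $n=h^1(X_m,\OO_{X_m})$.
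\end{corollary}
\begin{proof}
Here $n=h^0(X_m,\OO_{X_m})$, so $m\leq\psi(n)$ and $J^{[n]}(S)\subseteq U_m$. Both groups have codimension $n$, and $U_m$ is connected.
\end{proof}

\subsection{Examples}\label{sec.ex}
Take $K=k((\pi))$. Let $K'=k((t))$ be a Galois extension of $K$ with group $\Delta$, and put $S'=\spec(k[[t]])$. If $\Delta$ acts freely on a smooth connected projective $k$-variety $Z$, put
\[
X(Z):=(Z\times_kS')/\Delta.
\]
The quotient map is \'etale. Hence $X(Z)$ is regular, $d=\#\Delta$, and $D$ pulls back to the divisor $t=0$. The global functions on $X(Z)_m$ are $(k[t]/t^m)^\Delta$, so $\psi$ does not depend on $Z$.

Let $K'$ be given by $z^p-z=\pi^{-b}$, with $b\geq2$ prime to $p$. Then $t$ is invariant modulo $t^{b+1}$, so $\delta_1=\delta_2=1$. By \eqref{eq.h0}, $h^0(X_m,\OO_{X_m})\geq2+(m-2)/p$ for $m\geq2$. Therefore
\begin{equation}\label{eq.ex}
\psi(n)\leq(n-1)p\qquad(n\geq2).
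\end{equation}
In particular $X(Z)$ is not cohomologically flat.

Let $\Delta=\Z/p\Z$ act on an ordinary elliptic curve $E$ by translation by a point of order $p$. Write $J_E$ for the group $J$ attached to $X(E)$. We consider two choices of $Z$:
\begin{itemize}
\item[(a)] $Z=C\times_{E/\Delta}E$, where $C$ is a smooth projective connected curve of genus $\geq2$ and $C\to E/\Delta$ is finite of degree $\ell$ prime to $p$. Then $Z$ is connected, and $X(Z)_K$ is a curve of genus $\geq2$.
\item[(b)] $Z=E\times B$, where $B\neq0$ is an abelian variety with trivial action. Then $X(Z)_K$ is a torsor under $(E\times B)_K$.
\end{itemize}

\begin{proposition}
In both cases, $J^{[n]}(S)\subseteq q(\PP^{[m]})$ if and only if $m\leq\psi(n)$. No $q(\PP^{[m]})$ is equal to a $J^{[n]}(S)$ with $n\geq1$ in case (a), or with $n\geq2$ in case (b).
\end{proposition}
\begin{proof}
(a) The morphism $f\colon X(Z)\to X(E)$ is finite flat of degree $\ell$. Let $x\in J_E^{[n]}(S)\setminus J_E^{[n+1]}(S)$, with $n\geq1$. By the N\'eron property, $f^*x\in J^{[n]}(S)$. Suppose $f^*x\in U_{\psi(n)+1}$. Taking norms and using Corollary~\ref{cor.genus1}, we get $\ell x\in J_E^{[n+1]}(S)$. This is impossible, since $J_E^{[n]}(S)/J_E^{[n+1]}(S)$ is killed by $p$. So $U_m$ does not contain $J^{[n]}(S)$ for $m>\psi(n)$. For $m\leq\psi(n)$ it contains it strictly, by Theorem~\ref{thm.curves}.

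(b) Here $X(Z)=X(E)\times_kB$. Let $B'$ be the dual of $B$, viewed over $S$. Restriction to $X(E)\times0$, the equality $B'(K)=B'(S)$ and Corollary~\ref{cor.kernel} show that $\PP=\Pic^\tau(X(E))\times B'(S)$. So $J=J_E\times_SB'$. The sheaf given by $y\in B'(S)$ is trivial on $X(E)_m\times B$ exactly when $y$ vanishes on the schematic image of $X(E)_m$ in $S$, which is $S_{\lceil m/p\rceil}$. Hence, with $e=h^0(X_m,\OO_{X_m})$,
\[
U_m=J_E^{[e]}(S)\times B'^{\,[\lceil m/p\rceil]}(S).
\]
This group contains $J^{[n]}(S)$ exactly when $m\leq\psi(n)$. It is contained in $J^{[n]}(S)$ only if $m>(n-1)p$. For $n\geq2$ these conditions are incompatible, by \eqref{eq.ex}.
\end{proof}

\begin{remark}\label{rem.larger}
For other $X$ the index $\psi(n)$ can be exceeded. Let $K'$ be given by $z^{p^2}-z=\pi^{-b}$, with $b>p^2$ prime to $p$. Then $\Delta=(\Z/p\Z)^2$ acts trivially on $k[[t]]/\pi=k[t]/t^{p^2}$, and $\psi(1)=1$. Let $Z$ be a connected \'etale $\Delta$-cover of an ordinary curve of genus $2$. Suppose $q(\LL)\in J^{[1]}(S)$. The N\'eron property of $\Pic^0_Z\times S'$ shows that $\LL$ becomes trivial on $Z\times\spec(k[t]/t^{p^2})$. So $\LL|_{X_s}$ is given by a character $\Delta\to(k[t]/t^{p^2})^*$. Its values are killed by $p$, hence congruent to $1$ modulo $t^p$. Thus $J^{[1]}(S)\subseteq q(\PP^{[p]})$.
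\end{remark}

\section{Shafarevich's pairing}\label{sec.sha}

\subsection{The construction via the Picard functor}
Let $f\colon W\to\spec(K)$ be a torsor under an abelian variety $A_K$. Choose a morphism $y=\spec(K')\to W$ with $K'/K$ finite separable. Let $G_y$ classify the invertible sheaves in $\Pic^0_{W/K}=A'_K$ together with a trivialization along $y$. There are exact sequences
\begin{equation}\label{eq.two}
0\to\G_m\to V_y^*\to N\to0,\qquad0\to N\to G_y\to A'_K\to0,
\end{equation}
where $N$ is a torus. The groups in the second sequence have N\'eron models of finite type, and their $K$-points form an exact sequence of pro-algebraic groups. The extension of $v$ to $K'$ maps $N(K)=K'^*/K^*$ to $\Q/\Z$. So we obtain a homomorphism
\[
v_W\colon\pi_1(\bm{A'_K(K)})\longrightarrow\pi_0(\bm{N(K)})\stackrel{v}{\longrightarrow}\Q/\Z.
\]
In \cite{BT}, 4.4.1, one takes for $y$ a closed point and defines $\Xi'([W])=-v_W$.

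We use the following results of Suzuki \cite{Su}. The cohomology of $K$ lifts to a triangulated functor $\mathrm R\bG$, with cup products, whose values are complexes of sheaves on the ind-rational pro-\'etale site of $k$. For a semi-abelian variety, the $0$-th cohomology sheaf $\bG$ is the perfect Greenberg realization of the N\'eron model. For a torus the higher cohomology sheaves vanish (\cite{Su}, \S3). The Poincar\'e biextension $A_K\otimes^{\mathrm L}A'_K\to\G_m[1]$, the cup product and the valuation $\mathrm R\bG(\G_m)=\bG(\G_m)\to\Z$ define
\begin{multline*}
\Sh\colon\HH^1(K,A_K)\longrightarrow\mathrm{Ext}^2(\bG(A'_K),\Z)\stackrel{\sim}{\longleftarrow}\mathrm{Ext}^1(\bG(A'_K),\Q/\Z)\\
=\mathrm{Hom}\bigl(\pi_1(\bm{A'_K(K)}),\Q/\Z\bigr).
\end{multline*}
This map is an isomorphism (\cite{Su}, \S\S1.1, 4.2 and 7).

Below, $\pm$ is a sign that depends only on conventions. The next lemma is of a kind familiar from the study of the elementary obstruction (cf.\ \cite{Wi}). We include a proof for fppf sheaves.

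\begin{lemma}\label{lem.cup}
Let $c\colon A'_K\to\G_m[2]$ be the morphism obtained from $[W]\colon\Z\to A_K[1]$ and the Poincar\'e biextension. Then $\pm c$ is the Yoneda product of the two extensions \eqref{eq.two}.
\end{lemma}
\begin{proof}
The class $[W]$ is that of an extension $0\to A_K\to B\to\Z\to0$ whose fibre over $1$ is $W$. Apply $\mathbb D:=\tau_{\leq1}\mathrm R\mathcal Hom(-,\G_m)$. We have $\mathrm R\mathcal Hom(\Z,\G_m)=\G_m$, and the biextension identifies $\mathbb D(A_K)$ with $A'_K[-1]$. So we get a distinguished triangle
\[
\G_m\longrightarrow\mathbb D(B)\longrightarrow A'_K[-1]\stackrel{\pm c}{\longrightarrow}\G_m[1].
\]
The inclusion $W\subset B$ extends to a map $\Z[W]\to B$ from the free abelian sheaf on $W$. This induces $\mathbb D(B)\to\tau_{\leq1}\mathrm Rf_*\G_m$. On $\mathcal H^0$ it is the identity of $\G_m$, and on $\mathcal H^1$ it is the inclusion $A'_K=\Pic^0_{W/K}\subset\Pic_{W/K}$.

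The complex $\tau_{\leq1}\mathrm Rf_*\G_m$ corresponds to the Picard stack of invertible sheaves on $W$ (\cite{SGA4}, XVIII, 1.4). The trivializations of such a sheaf along $y$ form a $V_y^*$-torsor, so this stack is the quotient of $(\Pic_{W/K},y)$ by $V_y^*$. Restricting to $\Pic^0_{W/K}$, we obtain $\mathbb D(B)\cong[V_y^*\to G_y]$, compatibly with the cohomology sheaves $\G_m$ and $A'_K$. The lemma follows.
\end{proof}

\begin{theorem}\label{thm.sha}
In any characteristic, $v_W=\pm\Sh([W])$ for every choice of $y$. Hence $\Xi'=\pm\Sh$, and $\Xi'$ is an isomorphism.
\end{theorem}
\begin{proof}
By functoriality of the cup product, $\pm\Sh([W])$ is the composite
\[
\bG(A'_K)\longrightarrow\mathrm R\bG(A'_K)\stackrel{c}{\longrightarrow}\bG(\G_m)[2]\stackrel{v}{\longrightarrow}\Z[2].
\]
Since $\G_m$ and $N$ are tori, both sequences \eqref{eq.two} stay exact under $\bG$. By Lemma~\ref{lem.cup}, the composite is therefore, up to sign,
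\[
\bG(A'_K)\longrightarrow\bG(N)[1]\longrightarrow\bG(\G_m)[2]\stackrel{v}{\longrightarrow}\Z[2],
\]
where the first two arrows are the connecting morphisms. The valuation of $K'$ gives a morphism of exact sequences from
\[
0\to\bG(\G_m)\to\bG(V_y^*)\to\bG(N)\to0\qquad\text{to}\qquad0\to\Z\to\Q\to\Q/\Z\to0.
\]
So the composite also factors as
\[
\bG(A'_K)\longrightarrow\bG(N)[1]\stackrel{v}{\longrightarrow}\Q/\Z[1]\longrightarrow\Z[2].
\]
Thus $\pm\Sh([W])\in\mathrm{Ext}^1(\bG(A'_K),\Q/\Z)$ is the push-out of
\[
0\longrightarrow\bm{N(K)}\longrightarrow\bm{G_y(K)}\longrightarrow\bm{A'_K(K)}\longrightarrow0
\]
along $v$. The corresponding character of $\pi_1(\bm{A'_K(K)})$ is $v_W$.
\end{proof}

\subsection{Comparison with the isogeny $\bm q$}
We return to a normal model $X$ of any dimension, and assume that $X_K$ is smooth. Then $A'_K:=J_K^0$ is the Picard variety of $X_K$. Let $X_K\to W$ be the Albanese torsor; pull-back identifies $\Pic^0_{W/K}$ with $A'_K$. Identify $\Gamma$ with $\frac1d\Z/\Z$ by $\OO_X(jD)\mapsto j/d$. Then \eqref{eq.isog} defines a character
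\[
\chi_X\colon\pi_1(\bm{J(S)})\longrightarrow\Q/\Z.
\]
As $\pi_1$ depends only on the identity component, there is a natural map $\pi_1(\bm{J(S)})\to\pi_1(\bm{A'_K(K)})$. By Proposition~\ref{prop.base} it is an isomorphism if $X$ is regular.

\begin{theorem}\label{thm.alb}
The character $\chi_X$ is the restriction of $\Xi'([W])=\pm\Sh([W])$.
\end{theorem}
\begin{proof}
We follow the computation made in genus one in \cite{BT}, \S5.3. Choose a closed point $y$ of $X_K$ with separable residue field, and enlarge $Y$ so that it contains $y$. Let $\widetilde G_y$ be the inverse image of $J_K$ in $(\Pic_{X_K/K},y)$. Its identity component is the group $G_y$ attached to $y\to W$. Consider the exact sequence
\[
0\longrightarrow\bm{H(S)}\longrightarrow\bm{G(S)}\longrightarrow\bm{J(S)}\longrightarrow0.
\]
Forgetting the trivialization maps it to \eqref{eq.isog}. Restricting the trivialization to $y$ maps it, by the N\'eron property, to
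\[
0\longrightarrow\bm{N(K)}\longrightarrow\bm{\widetilde G_y(K)}\longrightarrow\bm{J_K(K)}\longrightarrow0.
\]
It therefore suffices to show that the two induced maps $H(S)\to\Q/\Z$ are opposite.

An element of $H(S)$ is a pair $(\OO_X(jD),\alpha)$, where $\alpha\in\OO(Y_K)^*$ generates $\OO_X(jD)|_Y$. Its first image is $j/d$. Since $\pi^j\alpha^d$ is a unit on $Y$, its second image is $v(\alpha(y))=-j/d$. Hence $\chi_X$ is the restriction of $-v_W$.
\end{proof}

For $A_K$ an elliptic curve, the map
\[
\Phi_n\colon{}_n\HH^1(K,A_K)\longrightarrow\mathrm{Ext}^1(\bm{J(S)},\Z/n\Z)
\]
of \cite{BT}, \S5, sends a torsor to the extension \eqref{eq.isog} of its minimal regular model, pushed out along $\frac1d\Z/\Z\subseteq\frac1n\Z/\Z$.

\begin{corollary}\label{cor.sha}
\begin{itemize}
\item[(i)] The map $\Phi_n$ is an isomorphism for every $n$, in every characteristic.
\item[(ii)] If $X_K$ is a smooth curve, $\Sh([W])$ maps $\pi_1(\bm{J_m(S)})$ onto $\Gamma_m$ for every $m\geq0$.
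\end{itemize}
\end{corollary}
\begin{proof}
(i) As $\bm{J(S)}$ is connected, the target of $\Phi_n$ is $\mathrm{Hom}(\pi_1(\bm{J(S)}),\Z/n\Z)$. By Theorem~\ref{thm.alb}, $\Phi_n$ is the map induced by the isomorphism $\Xi'$ on $n$-torsion.

(ii) By Theorem~\ref{thm.models}, the sequence $0\to\Gamma_m\to\bm{\PP^{[m]}}\to\bm{J_m(S)}\to0$ is exact. Its middle term is connected by \S\ref{sec.curves}, so the boundary map $\pi_1(\bm{J_m(S)})\to\Gamma_m$ is surjective. This map is the restriction of $\chi_X$.
\end{proof}

Assertion (ii) is the analogue, for curves of any genus, of the fact that the reciprocity map of \cite{SerreCFT} carries the unit filtration onto the ramification filtration.

\end{document}
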